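\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\ZFL}{{\sf ZFL}}
\newcommand{\calk}{{\cal K}}
\newcommand{\calx}{{\cal X}}
\newcommand{\calP}{{\cal P}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Mh}{\mathit{Mh}}
\newcommand{\It}{\mathit{It}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact reductions of indescribable cardinals\\ to lower Mahlo operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k<N$ we determine the $\Sigma^1_{k+2}$-consequences over $\ZFC$ of the
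$\Pi^1_N$-indescribability of a cardinal. They are axiomatized by Mostowski
collapsings and a single application of the $\Pi^1_k$-Mahlo operation.
Under $V=L$ the axioms say that the provable ordinals of ${\sf ZF}+(V=L)$ are
bounded by canonical functions on positive sets. The same holds for
higher-order indescribable cardinals and for shrewd cardinals. This corrects and
strengthens a reduction stated by Arai, whose axioms we show to be refutable.
We also determine what is captured by iterating the lower Mahlo operations up to
the successor cardinal.
\end{abstract}

\section{Introduction}

In \cite{A2}, which continues \cite{A1}, T.~Arai states that over
$\ZFL:={\sf ZF}+(V=L)$ the $\Pi^1_N$-indescribability of a cardinal $\calk$ can be
reduced to Mostowski collapsings and the Mahlo operations $M_k$ $(k<N)$.
Here $\kappa\in M_k(A)$ means that $A$ is $\Pi^1_k$-indescribable in $\kappa$.
The reduction has two halves. Indescribability is to imply certain axioms
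$\calk\in\Mh_{k,n}(\vec\alpha_{k,n})$ $(n<\omega)$ \cite[Theorem 2.8]{A2}, and it is to be
$\Sigma^1_{k+2}(\calk)$-conservative over them \cite[Theorem 5.3]{A2}.

It turns out that $\ZFL$ refutes each of these axioms, and the same is true in
\cite{A1}, cf.\ Proposition \ref{prp:empty}. So the second half is vacuous, and the
first fails if indescribable cardinals are consistent. We refer to the arXiv
versions of the two papers, and we are not aware of a correction.

In this paper both halves are proved for new classes, and in a stronger form,
cf.\ Theorems \ref{th:main} and \ref{th:opt} in the last section.
\begin{enumerate}
\item The axiom $V=L$ is dropped. Any extension of $\ZFC$ can serve as the base.
\item The reduction covers $\Pi^m_N$-indescribable cardinals for every $m$, as well as
shrewd cardinals, and it covers higher-order consequences.
\item The new axioms are themselves $\Sigma^1_{k+2}(\calk)$. Hence they form the
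\emph{weakest} theory over the base for which the conservation holds.
The conservation does not extend to $\Pi^1_{k+2}(\calk)$-sentences.
\item Under $V=L$ the $n$-th axiom becomes a comparison of two ordinal functions:
\[
\exists\beta<\calk^+\,\bigl[\calk\in M_k(\{\rho<\calk:\Psi_n(\rho)\le f_\beta(\rho)\})\bigr].
\]
Here $f_\beta$ is the $\beta$-th canonical function, and $\Psi_n(\rho)<\rho^+$ is a
collapsed ordinal which exists for \emph{every} inaccessible $\rho$.
\end{enumerate}

One might try instead to repair \cite{A2} by iterating $M_{N-1}$ in the usual way
along all ordinals below $\calk^+$, as in Baumgartner--Taylor--Wagon \cite{BTW} and
Hellsten \cite{He}. This does not even give $\Pi^0_1$-conservation.
Theorem \ref{th:iter} identifies what it does give: it is equivalent to
$\Pi^1_N$-indescribability with respect to a family of classes found in a generic
extension.

Let us indicate the related work. For first-order reflection over Kripke--Platek
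set theory, reductions to iterated recursively Mahlo operations are given in
\cite{A3,A4}; Proposition \ref{prp:empty} does not concern these reductions.
Enayat \cite{E1} showed that ${\sf GBC}+$``$ORD$ is weakly compact'' has the same
first-order theorems as $\ZFC$ with a $\Sigma_n$-correct $n$-Mahlo cardinal for each $n$,
cf.\ the survey \cite{E2}. Theorem \ref{th:iter} is a counterpart for well-founded
models and all $N$.
Correct models of size $\kappa$ were used to characterize indescribability by
Hauser \cite{Ha}; see also \cite{HLN}.
The way indescribability is obtained from coherence in Lemma \ref{lem:main} goes back to
the proof that there are indescribable cardinals below a subtle one \cite{Ba}.
Bounding \emph{arbitrary} functions by canonical ones on stationary sets is the weak
Chang conjecture, cf.\ \cite{DL}.

The paper is arranged as follows. In section \ref{sec:classes} the new classes are
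defined, and a model of indescribability is extracted from each of their members.
In section \ref{sec:ordinals} the classes are described by ordinals under $V=L$.
Section \ref{sec:iter} deals with iterations. The theorems are drawn in section
\ref{sec:theorems}.

\section{Mahlo classes for indescribable cardinals}\label{sec:classes}

In this section we first see why the classes of \cite{A1,A2} have to be replaced,
and then we replace them.

\subsection{Arai's classes}

In \cite[Definition 2.3]{A2} the class $\Mh_{k,n}(\vec\alpha)[\Theta]$ is defined for
$k<N$, sequences $\vec\alpha=(\alpha_0,\ldots,\alpha_{l-1})$ with $l=N-k$, and finite sets
$\Theta$. A regular $\pi\le\calk$ belongs to it iff
\begin{equation}\label{eq:arai}
\pi\in M_k\Bigl(\bigcap_{i<l}
\Mh_{k+i,n}((\nu_i,\alpha_{i+1},\ldots,\alpha_{l-1}))[\Theta\cup\{\pi\}]\Bigr)
\end{equation}
whenever $\nu_i\in{\cal H}_{\nu_i,n}[\Theta\cup\{\pi\}](\pi)\cap\alpha_i$ for all $i<l$.
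All we need to know about the Skolem hull ${\cal H}_{\nu,n}[Y](X)$ is that it includes
$Y\cup X$.

\begin{proposition}\label{prp:empty}{\rm($\ZFL$)}
If $\pi\in\Mh_{k,n}(\vec\alpha)[\Theta]$, then $\alpha_i\le\pi$ for some $i<l$.
\end{proposition}
\bprf
Let $\pi$ be the least counterexample, for any $\vec\alpha$ and $\Theta$.
Since $\pi$ is in the hull and $\pi<\alpha_i$, we may put $\nu_i=\pi$ for all $i$ in
(\ref{eq:arai}). The term $i=0$ gives a $\rho<\pi$ in
$\Mh_{k,n}((\pi,\alpha_1,\ldots,\alpha_{l-1}))[\Theta\cup\{\pi\}]$.
Every component of this sequence exceeds $\rho$, so $\rho$ is a smaller counterexample.
\eprf

All components of the sequences $\vec\alpha_{k,n}$ of \cite{A2} exceed $\calk$.
Therefore the theories ${\sf ZFLK}_{k,n}$ $(0\le k<N)$ in \cite[Theorem 5.3]{A2} are
inconsistent, and the antecedent $\exists\kappa<\calk(\cdots)$ in \cite[Theorem 5.4]{A2} is
refutable. The same proof with $l=1$ refutes $\calk\in\Mh_n^{\omega_n(I+1)}$ of \cite{A1}.
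The faulty step in \cite[Lemma 2.6.3]{A2} is the choice of an injection $f$ which maps
${\cal H}_{\alpha,n}[\Theta\cup\{\pi\}](\pi)$ into $\pi$ for every inaccessible $\pi\le\calk$.
Such an $f$ would be injective and regressive on a stationary set.

\subsection{Classes of formulae}

From now on we work in $\ZFC$. $\In$ denotes the class of strongly inaccessible
cardinals, and \emph{$\kappa,\rho$ range over $\In$}. Put $X\res\rho:=X\cap V_\rho$.
Consider the following classes of formulae $\psi(\kappa,\vec X)$, where
$\vec X$ are subsets of $V_\kappa$:
\begin{equation}\label{eq:list}
\Pi^1_0<\Pi^1_1<\cdots<\Pi^2_1<\Pi^2_2<\cdots<\Pi^3_1<\cdots\;\cdots<\Sigma_2<\Sigma_3<\cdots.
\end{equation}
A $\Pi^m_k$-formula $\psi(\vec X)$ with second-order free variables is identified with the
set-theoretic formula $\psi(\kappa,\vec X):\equiv(V_\kappa\models\psi(\vec X))$.
The classes $\Sigma_m$ are those of the L\'evy hierarchy.

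\begin{definition}{\rm
For a class $\Delta$ in (\ref{eq:list}), $\kappa\in M_\Delta(A)$ iff for all $\psi\in\Delta$ and
$\vec X$ with $\psi(\kappa,\vec X)$ there is a $\rho\in A\cap\In\cap\kappa$ such that
$\psi^{V_\kappa}(\rho,\vec X\res\rho)$. In this case $A$ is called \emph{$\Delta$-positive} in
$\kappa$. We write $M_k$ for $M_{\Pi^1_k}$.
For $\Delta>\Pi^1_0$, $\kappa$ is \emph{$\Delta$-indescribable} iff $\kappa\in M_\Delta(\In)$.
}\end{definition}

For $\Delta=\Pi^m_k$ the relativization to $V_\kappa$ is redundant, and this is the usual notion.
Note that $\kappa\in M_0(A)$ iff $A\cap\In$ is stationary in $\kappa$.
The $\Sigma_2$-statements are those of the form ``some $V_\lambda$ satisfies $\psi$'', so the
$\Sigma_2$-indescribable cardinals are Rathjen's shrewd cardinals \cite{Ra}.

We use two standard facts. For the classes $\Pi^m_k$ see \cite{Le} and \cite[\S6]{Ka}.
For $\Sigma_m$, (F1) follows from the partial truth definitions and Collection.
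Let $\la e,X_1,\ldots,X_r\ra:=\{\la0,e\ra\}\cup\bigcup_{i}(\{i\}\times X_i)$ for $e<\omega$.
This coding commutes with $\res\rho$.

\begin{description}
\item[(F1)] Each $\Delta>\Pi^1_0$ contains a universal formula $u_\Delta$: for each
$\psi\in\Delta$ there is an $e$ such that $\ZFC$ proves
$\psi(\kappa,\vec X)\leftrightarrow u_\Delta(\kappa,\la e,\vec X\ra)$ for all $\kappa,\vec X$.
Up to such provable equivalence, $\Delta$ contains the lower classes and their negations,
and it is closed under $\land$, $\lor$, $\forall a\in V_\kappa$ and substitution of
first-order definable subsets of $V_\kappa$.
If $\gamma\in\Pi^m_k$, then $\forall Y\subset V_\kappa\,\lnot\gamma$ is in $\Pi^m_{k+1}$.

\item[(F2)] Let $\Gamma=\Pi^m_k$ and $\kappa\in M_\Gamma(\In)$. The subsets of $\kappa$ which are
not $\Gamma$-positive form a normal ideal. The dual filter contains $\In\cap\kappa$, the
clubs, and $\{\rho:\gamma(\rho,\vec X\res\rho)\}$ for each true $\gamma(\kappa,\vec X)$ in $\Gamma$.
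\end{description}

Let $u_{\Pi^1_0}(\kappa,X)$ say that $X$ is an unbounded subset of $\kappa$. Then for every
$\Delta$ we can and do express $\kappa\in M_\Delta(A)$ by the single formula
\begin{equation}\label{eq:M}
\forall X\subset V_\kappa\,[u_\Delta(\kappa,X)\to
\exists\rho\in A\cap\In\cap\kappa\ u_\Delta^{V_\kappa}(\rho,X\res\rho)].
\end{equation}

\begin{definition}{\rm
For $\Gamma=\Pi^m_k$, let $\Gamma^*$ be the class of formulae
$\exists X\subset V_\kappa\,\forall Y\subset V_\kappa\,\lnot\gamma(\kappa,X,Y)$ with $\gamma\in\Gamma$.
}\end{definition}
Thus $(\Pi^1_k)^*=\Sigma^1_{k+2}$, while $(\Pi^m_k)^*$ includes the $\Sigma^m_k$-sentences for
$m\ge2$.

\subsection{Coherent collapsings}

\emph{Fix classes $\Gamma<\Delta$ in {\rm(\ref{eq:list})}, where $\Gamma$ is one of the $\Pi^m_k$.
Fix also a theory $S\supset\ZFC$ in the language $\{\in\}$.}
Let $S_0\subset S_1\subset\cdots$ be finite sets of sentences whose union axiomatizes $S$.
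We take $S_0$ so large that its transitive models are closed under the rudimentary
operations and compute ranks correctly. If $S=\ZFL$, we also require these models to
be of the form $L_\beta$ with $\beta$ a limit.

\begin{definition}{\rm
\begin{enumerate}
\item A \emph{$\kappa$-model} is a transitive $P\models S_0$ of cardinality $\kappa$ with
$V_\kappa\in P$. No closure under sequences is required.
It is \emph{correct} iff $P\models u_\Delta(\kappa,X)$ implies $u_\Delta(\kappa,X)$, for every
$X\in P$ with $X\subset V_\kappa$.
\item A \emph{$\kappa$-code} is an extensional well-founded relation $E$ on $V_\kappa$ whose
Mostowski collapse $F_E:(V_\kappa,E)\cong(P_E,\in)$ satisfies
$F_E(\la0,x\ra)=x$ for $x\in V_\kappa$, and $F_E(\la1,0\ra)=V_\kappa$.
For $a\in V_\kappa$ put $E_a:=\{x:\la0,x\ra\,E\,a\}=F_E(a)\cap V_\kappa$.
\item $c_n(\kappa,E)$ says that $E$ is a $\kappa$-code and $P_E$ is a correct $\kappa$-model
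of $S_n$.
\item The class $\Mh_{\Gamma,n}\subset\In$, which also depends on $\Delta$ and $S$, is defined by
\[
\kappa\in\Mh_{\Gamma,n}:\Leftrightarrow
\exists E\subset V_\kappa\,\bigl[\kappa\in M_\Gamma(\{\rho<\kappa:c_n^{V_\kappa}(\rho,E\res\rho)\})\bigr].
\]
\end{enumerate}
}\end{definition}

The classes decrease with $n$. Observe that $c_n$ does not ask $\rho$ to be
indescribable, either in $V$ or in the model coded.

Every transitive $P\ni V_\kappa$ of cardinality $\kappa$ which is closed under pairs is
of the form $P_E$, since $P\setminus(V_\kappa\cup\{V_\kappa\})$ has cardinality $\kappa$.
If $P_E$ is a $\kappa$-model, then its subsets of $V_\kappa$ are exactly the sets $E_a$.

\begin{proposition}\label{prp:def}
\begin{enumerate}
\item\label{def1} ``$E$ is a $\kappa$-code and $P_E\models S_n$'' is first-order over
$(V_\kappa,\in,E)$, uniformly in $\kappa$. For such $E$ and each set-theoretic formula $\psi$,
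so is the property $P_E\models\psi(\kappa,E_a)$ of $a$.
\item\label{def2} $c_n(\kappa,E)$ is in $\Delta$.
\item\label{def3} $\kappa\in\Mh_{\Gamma,n}$ and $\kappa\in M_\Gamma(\Mh_{\Gamma,n})$ are in $\Gamma^*$.
\end{enumerate}
\end{proposition}
\bprf
\ref{def1}. Well-foundedness is first-order, since all $\omega$-sequences from $V_\kappa$
belong to $V_\kappa$. The conditions on $F_E$ say that the $E$-predecessors of $\la0,x\ra$ are
the $\la0,y\ra$ with $y\in x$, and that those of $\la1,0\ra$ are all the $\la0,y\ra$.
In $P_E$ both $\kappa$ and $E_a$ are definable from $F_E(\la1,0\ra)$ and $F_E(a)$. So
statements about them translate along $F_E$.

\ref{def2}. Correctness reads
$\forall a\in V_\kappa[(P_E\models u_\Delta(\kappa,E_a))\to u_\Delta(\kappa,E_a)]$.
Apply \ref{def1} and (F1).

\ref{def3}. If $A$ is first-order definable over $(V_\kappa,\in,E)$, then the conclusion of the
implication in (\ref{eq:M}) is first-order. Hence $\kappa\in M_\Gamma(A)$ has the form
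$\forall Y\lnot\gamma(\kappa,E,Y)$ with $\gamma\in\Gamma$. This applies to
$\{\rho:c_n^{V_\kappa}(\rho,E\res\rho)\}$. It then applies to $\Mh_{\Gamma,n}\cap\kappa$, because
$\Gamma^*$-properties of $\rho<\kappa$ are absolute for $V_\kappa$.
\eprf

\begin{lemma}\label{lem:exist}
For each $n<\omega$, $S$ proves the following.
\begin{enumerate}
\item\label{ex1} For every $\kappa\in\In$ there is a correct $\kappa$-model of $S_n$.
\item\label{ex2} Every $\Delta$-indescribable $\kappa$ is in $\Mh_{\Gamma,n}\cap M_\Gamma(\Mh_{\Gamma,n})$.
\end{enumerate}
\end{lemma}
\bprf
\ref{ex1}. By the reflection theorem pick $\theta>\kappa$ such that $V_\theta\models S_n$ and
$u_\Delta$ is absolute for $V_\theta$. Take an elementary submodel of $V_\theta$ of cardinality
$\kappa$ which includes $V_\kappa\cup\{V_\kappa\}$. Its Mostowski collapse fixes $\kappa$ and each of its
subsets of $V_\kappa$. Hence the collapsed model is correct.

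\ref{ex2}. By \ref{ex1} fix $E$ with $c_n(\kappa,E)$, and suppose $u_\Gamma(\kappa,Y)$.
The conjunction of these two formulae is equivalent to a $\Delta$-formula, both in $V$ and in
$V_\kappa\models\ZFC$. So it reflects to some $\rho<\kappa$. This shows $\kappa\in\Mh_{\Gamma,n}$.

By Proposition \ref{prp:def}.\ref{def3} and (F1), $\kappa\in\Mh_{\Gamma,n}$ has the form
$\exists X\psi(\kappa,X)$ with $\psi\in\Delta$. Fix a witness $X$. Reflecting
$\psi(\kappa,X)\land u_\Gamma(\kappa,Y)$ in the same way, we get $\kappa\in M_\Gamma(\Mh_{\Gamma,n})$.
\eprf

The next lemma is the converse step. Correct models which cohere are glued into a model
in which $\kappa$ is $\Delta$-indescribable. The operation $M_\Gamma$ governs how much of the
theory of this model is true.

\begin{lemma}\label{lem:main}
For each $n<\omega$, $\ZFC$ proves the following. Let $E$ witness $\kappa\in\Mh_{\Gamma,n}$.
\begin{enumerate}
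\item\label{m1} $E$ is a $\kappa$-code, and $P_E\models S_n+(\kappa\mbox{ is $\Delta$-indescribable})$.
\item\label{m2} Let $\varphi\in\Gamma^*$. If $n$ is large enough, depending only on $\varphi$, then
$P_E\models\varphi(\kappa)$ implies $\varphi(\kappa)$.
\end{enumerate}
\end{lemma}
\bprf
By (F2) the set
\[
A:=\{\rho\in\In\cap\kappa:\ c_n^{V_\kappa}(\rho,E\res\rho)\ \&\
(V_\rho,\in,E\res\rho)\prec(V_\kappa,\in,E)\}
\]
is $\Gamma$-positive, and in particular unbounded. By Proposition \ref{prp:def}.\ref{def1} and
elementarity, $E$ is a $\kappa$-code and $P_E\models S_n$. For $\rho\in A$ and $a\in V_\rho$ we
have $(E\res\rho)_a=E_a\res\rho$. So for every formula $\psi$ the same proposition gives
\begin{equation}\label{eq:transfer}
P_E\models\psi(\kappa,E_a)\ \Leftrightarrow\ P_{E\res\rho}\models\psi(\rho,E_a\res\rho).
\end{equation}

\ref{m1}. Inaccessibility of $\kappa$ passes down to $P_E$. Suppose $P_E\models u_\Delta(\kappa,E_a)$,
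and pick $\rho\in A$ with $a\in V_\rho$. By (\ref{eq:transfer}),
$P_{E\res\rho}\models u_\Delta(\rho,E_a\res\rho)$. Since $P_{E\res\rho}$ is correct in $V_\kappa$, we obtain
\[
V_\kappa\models\ \rho\in\In\land u_\Delta(\rho,E_a\res\rho).
\]
As $V_\kappa\in P_E$, this fact holds in $P_E$. Thus $P_E$ satisfies (\ref{eq:M}) for the class $\In$.

\ref{m2}. Let $\varphi\equiv\exists X\forall Y\lnot\gamma$ with $\gamma\in\Gamma$. By $\Gamma<\Delta$ and (F1)
there is an $e$ such that $\ZFC$ proves
\begin{equation}\label{eq:index}
\forall\rho\in\In\,\forall X\subset V_\rho\,
[\forall Y\subset V_\rho\,\lnot\gamma(\rho,X,Y)\leftrightarrow u_\Delta(\rho,\la e,X\ra)].
\end{equation}
Let $n$ be so large that $S_n$ proves (\ref{eq:index}).
Suppose $P_E\models\forall Y\lnot\gamma(\kappa,E_a,Y)$, but $\gamma(\kappa,E_a,B)$ holds for some
$B\subset V_\kappa$, not necessarily in $P_E$. Since $A$ is $\Gamma$-positive, (F2) gives a
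$\rho\in A$ with $a\in V_\rho$ and
\begin{equation}\label{eq:refl}
\gamma(\rho,E_a\res\rho,B\res\rho).
\end{equation}
By (\ref{eq:transfer}), $P_{E\res\rho}\models\forall Y\lnot\gamma(\rho,E_a\res\rho,Y)$.
By (\ref{eq:index}) in $P_{E\res\rho}$ and correctness,
$V_\kappa\models u_\Delta(\rho,\la e,E_a\res\rho\ra)$.
By (\ref{eq:index}) in $V_\kappa$, this contradicts (\ref{eq:refl}).
Hence $E_a$ witnesses $\varphi(\kappa)$.
\eprf

\section{Ordinals for indescribable cardinals}\label{sec:ordinals}

In this section the code $E$ is eliminated in favour of an ordinal, assuming $V=L$.

Let $W$ range over reflexive well-orderings of subsets of $\kappa$. We write $|W|$ for the
order type, and $W_a$ for the restriction of $W$ to the points strictly below $a$.
For $\beta<\kappa^+$ the \emph{canonical function} is $f_\beta(\rho):=|W\res\rho|$, where $|W|=\beta$.
The following holds in $\ZFC$.

\begin{description}
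\item[(F3)] Different choices of $W$ give the same $f_\beta$ on a club. If $h<f_\beta$ on a
$\Gamma$-positive set, then $h=f_\alpha$ on a $\Gamma$-positive set for some $\alpha<\beta$.
\end{description}
Indeed, club many ordinals are closed under the isomorphism of two such orderings and its
inverse. If $h(\rho)<|W\res\rho|$, then $h(\rho)=|W_a\res\rho|$ for some $a<\rho$, and by
normality $a$ is constant on a positive set.

\begin{definition}{\rm
Let $S=\ZFL$, and assume $V=L$. For $\rho<\kappa$ put
\[
\Psi^\kappa_n(\rho):=\min\{\beta:\ V_\kappa\models\mbox{``$L_\beta$ is a correct $\rho$-model of $S_n$''}\}.
\]
}\end{definition}

By Lemma \ref{lem:exist}.\ref{ex1} applied in $V_\kappa=L_\kappa$, this ordinal exists. It is a
limit, and $\rho<\Psi_n^\kappa(\rho)<\rho^+$. For $\Delta=\Pi^m_N$ it does not depend on $\kappa$, and we
write $\Psi_n(\rho)$. These are provable ordinals of $\ZFL$ itself, lifted to $\rho^+$: if $\ZFL$
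proves $\forall\rho\in\In\,\exists X\psi(\rho,X)$ with $\psi\in\Delta$, then by correctness a
witness lies in $L_{\Psi_n(\rho)}$ for all large $n$.

\begin{lemma}\label{lem:ordinal}
Let $S=\ZFL$. For each $n<\omega$, $\ZFL$ proves that for every $\kappa\in\In$
\[
\kappa\in\Mh_{\Gamma,n}\ \Leftrightarrow\
\exists\beta<\kappa^+\,\bigl[\kappa\in M_\Gamma(\{\rho<\kappa:\Psi^\kappa_n(\rho)\le f_\beta(\rho)\})\bigr].
\]
\end{lemma}
\bprf
First let $E$ be a $\kappa$-code with $P_E=L_\beta$, $\beta$ a limit. We claim that there is a
club $C$ such that
\begin{equation}\label{eq:cond}
\rho\in C\cap\In\ \Rightarrow\ E\res\rho\mbox{ is a $\rho$-code and }P_{E\res\rho}=L_{f_\beta(\rho)}.
\end{equation}
Fix a bijection $b:V_\kappa\to\kappa$. It carries the ordinals of $(V_\kappa,E)$ to a well-ordering $W$
of type $\beta$. Let $\rho$ be such that $(V_\rho,\in,E\res\rho)\prec(V_\kappa,\in,E)$ and $b[V_\rho]=\rho$.
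Then $E\res\rho$ is a $\rho$-code, and $P_{E\res\rho}$ is the collapse of an elementary submodel of
$L_\beta$. Its height is $|W\res\rho|$. Condensation and (F3) yield (\ref{eq:cond}).

Suppose $E$ witnesses $\kappa\in\Mh_{\Gamma,n}$. By Lemma \ref{lem:main}.\ref{m1}, $P_E=L_\beta$ for a
limit $\beta<\kappa^+$. If $\rho\in C$ and $c_n^{V_\kappa}(\rho,E\res\rho)$, then
$\Psi^\kappa_n(\rho)\le f_\beta(\rho)$ by (\ref{eq:cond}). These $\rho$ form a $\Gamma$-positive set.

Conversely let $\beta$ be the least ordinal as on the right-hand side. By (F3) and
minimality, $\{\rho:\Psi^\kappa_n(\rho)<f_\beta(\rho)\}$ is not $\Gamma$-positive. Hence
$A:=\{\rho:\Psi^\kappa_n(\rho)=f_\beta(\rho)\}$ is $\Gamma$-positive.
On the stationary set $A$, $f_\beta(\rho)$ is a limit above $\rho$. Therefore $\beta$ is a limit above
$\kappa$, and $V_\kappa=L_\kappa\in L_\beta$. Pick a $\kappa$-code $E$ with $P_E=L_\beta$.
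By (\ref{eq:cond}), $c_n^{V_\kappa}(\rho,E\res\rho)$ holds for all $\rho\in A\cap C$.
Thus $\kappa\in\Mh_{\Gamma,n}$.
\eprf

\section{Iterated Mahlo operations}\label{sec:iter}

In this section we measure the iterations of $M_{N-1}$ of length at most $\kappa^+$.
We work in $\ZFC$ and fix $k<N$. Second-order formulae are taken in prenex form, with
blocks of like quantifiers and a first-order matrix.

\begin{definition}{\rm
By recursion on $\kappa\in\In$ let
\[
O_W:=\{\rho\in\In\cap\kappa:|W\res\rho|\le o(\rho)\},\quad
o(\kappa):=\min(\{\kappa^+\}\cup\{|W|:\kappa\notin M_{N-1}(O_W)\}).
\]
Put $\kappa\in\It_k$ iff $\kappa\in M_k(O_W)$ for every $W$.
}\end{definition}

Thus $\kappa\in\It_{N-1}$ iff $o(\kappa)=\kappa^+$. This is the hierarchy of \cite{BTW,He} in our
notation; for $N=1$, $\It_0$ is the class of greatly Mahlo cardinals.

By (F2) and (F3), whether $O_W$ is positive depends only on $|W|$. So $|W|\le o(\kappa)$ iff
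$V_\kappa\models\chi(W)$, where, with $u:=u_{\Pi^1_{N-1}}$,
\[
\chi(W):\equiv\forall Y\,[u(Y)\to\forall a\in{\rm field}(W)\,\exists\rho\in O_{W_a}\,u(\rho,Y\res\rho)].
\]
The set $O_{W_a}$ is first-order definable over $(V_\kappa,\in,W)$, uniformly in $\kappa$ and $a$.
Hence $\chi$ is \emph{logically} equivalent to a $\Pi^1_N$-formula. Being a well-ordering is
first-order over $V_\kappa$, so $\kappa\in\It_k$ is a $\Pi^1_{k+1}$-sentence.

\begin{definition}\label{df:ext}{\rm
Let $\calx$ be a family of subsets of $V_\kappa$, possibly in an extension of the universe.
Here $V_\kappa$, $\calP(V_\kappa)$, $\In$ and $\psi(\rho,\cdot)$ keep their meanings in the ground model.
$\calx$ is a \emph{$(k,N)$-extension at $\kappa$} iff the following hold.
\begin{enumerate}
\item[(a)] $\calP(V_\kappa)\subset\calx$, and $(V_\kappa,\calx)$ satisfies the G\"odel--Bernays class theory
${\sf GBC}$. In particular $X\res\rho\in V_\kappa$ for $X\in\calx$ and $\rho<\kappa$.
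\item[(b)] $\calP(V_\kappa)\prec_k\calx$. This means that $(V_\kappa,\calP(V_\kappa))$ and $(V_\kappa,\calx)$ agree
on $\Pi^1_k$-formulae with parameters from the smaller family.
\item[(c)] If $\psi\in\Pi^1_N$, $\vec X\in\calx$ and $(V_\kappa,\calx)\models\psi(\vec X)$, then
$\psi(\rho,\vec X\res\rho)$ for some $\rho\in\In\cap\kappa$.
\end{enumerate}
}\end{definition}

\begin{lemma}\label{lem:lower}
If there is a $(k,N)$-extension $\calx$ at $\kappa$, then $\kappa\in\It_k$.
\end{lemma}
\bprf
We show the following by induction on $|W|$, for $W$ in the ground model:
\begin{equation}\label{eq:ind}
\mbox{if }\psi\in\Pi^1_N\mbox{ and }(V_\kappa,\calx)\models\psi(Y),\mbox{ then }
\psi(\rho,Y\res\rho)\mbox{ for some }\rho\in O_W.
\end{equation}
The induction hypothesis for all $W_a$, with $\psi\equiv u$, says that $(V_\kappa,\calx)\models\chi(W)$.
By (c), $\chi(W)\land\psi(Y)$ reflects to some $\rho$, and $\chi(\rho,W\res\rho)$ means $\rho\in O_W$.
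This proves (\ref{eq:ind}). If now $u_{\Pi^1_k}(\kappa,Y)$ holds in the ground model, then it holds
in $(V_\kappa,\calx)$ by (b), and (\ref{eq:ind}) applies. Hence $\kappa\in M_k(O_W)$.
\eprf

For the converse we iterate generic ultrapowers along a descending sequence of
nonstandard ordinals. Step 1 below combines an extension in the manner of Keisler--Morley
\cite{KM} with the proof that the bounded ideal is not precipitous \cite[Ch.~22]{Je}.
Single generic ultrapowers by indescribability ideals are treated in \cite{Co}.

\begin{lemma}\label{lem:upper}
If $\kappa\in\It_k$, then some generic extension contains a $(k,N)$-extension at $\kappa$.
\end{lemma}
\bprf
Let $\theta=|V_{\kappa+\omega}|^+$, let $H$ be the set of sets hereditarily of size $<\theta$, and
let $\lambda=\kappa^+$. The inaccessibles of $H$ are at most $\kappa$, and all the notions of this
section are absolute for $H$. Since $H$ satisfies Collection and the well-ordering theorem,
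\L o\'s' theorem holds for ultrapowers of models $H'\equiv H$ formed with the functions of $H'$.
Work in a generic extension in which $H$ is countable.

Call $(H',\kappa')$ a \emph{copy} if $H'\equiv H$ is countable, possibly ill-founded,
$H'\models\kappa'\in\In$, and the $H'$-members of $(V_{\kappa'})^{H'}$ form a structure isomorphic to
$(V_\kappa,\in)$. We identify that structure with $V_\kappa$. The $H'$-subsets of $(V_{\kappa'})^{H'}$ then
form a family $\calx'$ of subsets of $V_\kappa$, and $(V_\kappa,\calx')\models{\sf GBC}$.
We construct copies $(H_i,\kappa_i)$ with families $\calx_i$.

\medskip\noindent{\bf Step 1}.
Let $g_i$ $(i<\omega)$ list the ground model functions from $\lambda$ to $V_\kappa$. We choose unbounded
sets $\lambda=Z_0\supset Z_1\supset\cdots$, each in the ground model. Given $Z_i$, let $h_i(\xi)$ be the
order type of $Z_i\cap\xi$. Since $|V_\kappa|<\lambda$ in the ground model, there is an unbounded
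\[
Z_{i+1}\subset\{\xi\in Z_i:h_i(\xi)\mbox{ is a successor}\}
\]
on which $g_i$ is constant. If $\xi\in Z_{i+1}$ and $h_i(\xi)=\eta+1$, then $h_i$ embeds
$Z_{i+1}\cap\xi$ into $\{\zeta+1:\zeta<\eta\}$. Hence $h_{i+1}(\xi)\le\eta<h_i(\xi)$.

The sets $Z_i$ generate an ultrafilter on the ground model subsets of $\lambda$, because the
characteristic functions are among the $g_i$. Let $H_0$ be the ultrapower of $H$, and $\kappa_0$ the
image of $\kappa$. Every $g_i$ is constant almost everywhere, so $(H_0,\kappa_0)$ is a copy. By
elementarity $\calP(V_\kappa)\subset\calx_0$ and $\calP(V_\kappa)\prec_k\calx_0$.
In $H_0$ we have $\kappa_0^+>[h_0]>[h_1]>\cdots$. Take $W^0\in\calx_0$ which in $H_0$ is a
well-ordering of type $[h_0]$, and let $W^i$ be its initial segment of type $[h_i]$.
Thus $W^{i+1}=(W^i)_{a_i}$ for some $a_i$ in the field of $W^i$.

\medskip\noindent{\bf Step 2}.
Put $j_0=k$, and $j_i=N-1$ for $i>0$. We maintain $\calx_0\subset\calx_i$ and
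\begin{equation}\label{eq:inv}
H_i\models\kappa_i\in M_{j_i}(O_{W^i}).
\end{equation}
For $i=0$ this follows from $H_0\models\kappa_0\in\It_k$.

Assume (\ref{eq:inv}). Consider the $\Pi^1_{j_i}$-positive subsets of $\kappa_i$ in $H_i$, ordered by
inclusion. Let $U_i\ni O_{W^i}$ be a filter on them which meets the countably many dense sets of
$H_i$. By (F2) in $H_i$, $U_i$ is an ultrafilter on the $H_i$-subsets of $\kappa_i$ which extends the
dual filter, and each function of $H_i$ which is regressive on a set in $U_i$ is constant on a
set in $U_i$. Let $H_{i+1}$ be the ultrapower of $H_i$ by $U_i$, and $\kappa_{i+1}:=[{\rm id}]$.

Then $\kappa_{i+1}$ is inaccessible in $H_{i+1}$. Let $g\in H_i$ satisfy $g(\rho)\in V_\rho$ almost
everywhere. A bijection from $V_\kappa$ to $\kappa$ in $H_i$ maps $V_\rho$ onto $\rho$ on a club.
Composing it with $g$, we see that $g$ is constant almost everywhere. Hence
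$(H_{i+1},\kappa_{i+1})$ is a copy. For $X\in\calx_i$ the members of $[\rho\mapsto X\res\rho]$ are exactly
those of $X$. So $\calx_i\subset\calx_{i+1}$, and for every second-order $\psi$ and $\vec X\in\calx_i$
\L o\'s' theorem gives
\begin{equation}\label{eq:los}
(V_\kappa,\calx_{i+1})\models\psi(\vec X)\ \Leftrightarrow\ \{\rho:\psi(\rho,\vec X\res\rho)\}\in U_i.
\end{equation}
Here $\psi(\rho,\vec X\res\rho)$ is evaluated inside $V_\kappa$, and so has its ground model meaning.

From $O_{W^i}\in U_i$ and (\ref{eq:los}) we get $(V_\kappa,\calx_{i+1})\models\chi(W^i)$. Its instance at
$a_i$ is (\ref{eq:inv}) for $i+1$.
Moreover $\Pi^1_{j_i}$-formulae persist from $\calx_i$ to $\calx_{i+1}$, by (F2) and (\ref{eq:los}).
So do $\Sigma^1_{j_i}$-formulae, by fixing witnesses for the outer block. Hence
$\calx_i\prec_{j_i}\calx_{i+1}$.

\medskip\noindent{\bf Step 3}.
Let $\calx=\bigcup_i\calx_i$. It is an increasing union of models of ${\sf GBC}$ with the same sets,
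so (a) holds. The elementary chain argument gives $\calx_i\prec_{N-1}\calx$ for $i\ge1$.
Together with $\calP(V_\kappa)\prec_k\calx_0\prec_k\calx_1$ this yields (b).
For (c) let $(V_\kappa,\calx)\models\psi(\vec X)$ with $\psi\in\Pi^1_N$ and $\vec X\in\calx_i$.
Since $\calx_{i+1}\prec_{N-1}\calx$, the formula $\psi(\vec X)$ passes down to $(V_\kappa,\calx_{i+1})$.
By (\ref{eq:los}), $\psi(\rho,\vec X\res\rho)$ holds for some $\rho\in\In\cap\kappa$.
\eprf

\section{Theorems}\label{sec:theorems}

Recall that $S\supset\ZFC$ is arbitrary, that $\Gamma<\Delta$ are classes in (\ref{eq:list}), and that
$\Gamma=\Pi^m_k$. In the language with a new constant $\calk$ let
\[
T:=S+(\calk\mbox{ is $\Delta$-indescribable}),\qquad
T_\Gamma:=S+\{\calk\in\Mh_{\Gamma,n}:n<\omega\}.
\]
Both theories include $\calk\in\In$. The setting of \cite{A2} is the case $S=\ZFL$,
$\Delta=\Pi^1_N$, $\Gamma=\Pi^1_k$, in which $\Gamma^*=\Sigma^1_{k+2}$.

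\begin{theorem}\label{th:main}
\begin{enumerate}
\item\label{t1} $T$ proves every axiom of $T_\Gamma$.
\item\label{t2} If $\varphi\in\Gamma^*$ and $T\vdash\varphi(\calk)$, then
$S+(\calk\in\Mh_{\Gamma,n})\vdash\varphi(\calk)$ for some $n<\omega$.
\item\label{t3} $T_\Gamma$ is equivalent to
$S+(\calk\in\In)+\{\varphi(\calk):\varphi\in\Gamma^*,\ T\vdash\varphi(\calk)\}$.
\item\label{t4} If $S=\ZFL$, then $T_\Gamma$ is equivalent to $\ZFL+(\calk\in\In)$ together with
\[
\exists\beta<\calk^+\,\bigl[\calk\in M_\Gamma(\{\rho<\calk:\Psi^\calk_n(\rho)\le f_\beta(\rho)\})\bigr]
\qquad(n<\omega).
\]
\end{enumerate}
In particular $T$ and $T_\Gamma$ are equiconsistent.
\end{theorem}
\bprf
\ref{t1} is Lemma \ref{lem:exist}.\ref{ex2}.

\ref{t2}. A proof uses finitely many axioms, and $\calk$ does not occur in $S$. Hence for all
large $n$
\[
S_n\vdash\forall\kappa\in\In\,(\kappa\mbox{ is $\Delta$-indescribable}\to\varphi(\kappa)).
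\]
Take such an $n$ which is also large enough for Lemma \ref{lem:main}.\ref{m2}. Argue in $S$, and let
$E$ witness $\calk\in\Mh_{\Gamma,n}$. Lemma \ref{lem:main}.\ref{m1} yields $P_E\models\varphi(\calk)$, and then
Lemma \ref{lem:main}.\ref{m2} yields $\varphi(\calk)$.

\ref{t3} follows from \ref{t1}, \ref{t2} and Proposition \ref{prp:def}.\ref{def3}, and
\ref{t4} is Lemma \ref{lem:ordinal}. For equiconsistency take a refutable $\varphi$ in \ref{t2}.
\eprf

By \ref{t3}, every extension of $S+(\calk\in\In)$ which proves the $\Gamma^*$-theorems of $T$
contains $T_\Gamma$. Next we see that infinitely many axioms are needed, and that the class
of conserved sentences is sharp.

\begin{theorem}\label{th:opt}
\begin{enumerate}
\item\label{o1} For each $n$ there is an $n'$ such that
$S\vdash\Mh_{\Gamma,n'}\subset M_\Gamma(\Mh_{\Gamma,n})$.
\item\label{o2} If $T$ is consistent, then $T_\Gamma$ is not finitely axiomatizable over $S$.
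\item\label{o3} If $T$ is consistent, then $T_\Gamma$ does not prove that $\calk$ is
$\Pi^m_{k+1}$-indescribable. In particular, for $\Gamma=\Pi^1_k$, $T$ is not
$\Pi^1_{k+2}(\calk)$-conservative over $T_\Gamma$.
\end{enumerate}
\end{theorem}
\bprf
\ref{o1}. By Lemma \ref{lem:exist}.\ref{ex2} and Proposition \ref{prp:def}.\ref{def3},
$\calk\in M_\Gamma(\Mh_{\Gamma,n})$ is a $\Gamma^*$-theorem of $T$. Apply Theorem \ref{th:main}.\ref{t2}.

\ref{o2}. Otherwise one axiom $\calk\in\Mh_{\Gamma,n}$ implies all the others over $S$. By \ref{o1}, $S$
then proves that $\Mh_{\Gamma,n}$ has no least element, i.e., that it is empty. By Theorem
\ref{th:main}.\ref{t1}, $T$ is inconsistent.

\ref{o3}. Otherwise, for some $n$, $S$ proves that every $\kappa\in\Mh_{\Gamma,n}$ is
$\Pi^m_{k+1}$-indescribable. But $\kappa\in\Mh_{\Gamma,n}$ has the form $\exists X\psi(\kappa,X)$ with
$\psi\in\Pi^m_{k+1}$, and so reflects to some $\rho<\kappa$. Again $S$ proves that $\Mh_{\Gamma,n}$ is
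empty. For the last assertion note that $\Pi^1_{k+1}\le\Delta$, and that
$\Pi^1_{k+1}$-indescribability is a $\Pi^1_{k+2}$-sentence by (\ref{eq:M}).
\eprf

The bound on countable ordinals in \cite[Theorem 5.4]{A2} now takes the following form.

\begin{cor}
Let $S=\ZFL$, and let $\varphi(x)$ be a $\Gamma^*$-formula about $\calk$ with an additional first-order
variable $x$, e.g., any formula relativized to $L_\calk$. If $T\vdash\exists x\in L_{\omega_1}\varphi(x)$,
then for some $n$
\[
\ZFL\vdash\calk\in\Mh_{\Gamma,n}\to\exists x\in L_{\alpha_n}\varphi(x),
\]
where $\alpha_n$ is the supremum of the countable ordinals which are $\Sigma_n$-definable from $\calk$.
\end{cor}
\bprf
The quantifier $\exists x$ is absorbed by the leading second-order one, so Theorem
\ref{th:main}.\ref{t2} applies. The least $\xi$ with $\exists x\in L_\xi\,\varphi(x)$ is then countable, and
it is $\Sigma_n$-definable from $\calk$ for large $n$.
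\eprf

Some restriction on $\varphi$ is needed, by Theorem \ref{th:opt}.\ref{o3}.

Finally we turn to iterations. Let $T^{\rm ext}_{k,N}$ be the theory with sets and a second sort
$\calx$ of subclasses of $V_\calk$, whose axioms are $\ZFC$ for $\in$-formulae, $\calk\in\In$, the
conditions (a)--(c) of Definition \ref{df:ext} as schemata, and $\in$-induction for \emph{all}
formulae of the two-sorted language.

\begin{theorem}\label{th:iter}
Let $k<N$.
\begin{enumerate}
\item\label{i1} $\ZFC$ proves that $\kappa\in\It_k$ iff some generic extension contains a
$(k,N)$-extension at $\kappa$.
\item\label{i2} $T^{\rm ext}_{k,N}$ and $\ZFC+(\calk\in\It_k)$ prove the same sentences of the language
$\{\in,\calk\}$.
\item\label{i3} Let $S$ be $\ZFC$ or $\ZFL$, and $\Delta=\Pi^1_N$. Then $T$, and even $T_{\Pi^1_0}$, proves
the consistency of $S+(\calk\in\It_k)$. So if $T$ is consistent, it is not $\Pi^0_1$-conservative
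over $S+(\calk\in\It_k)$.
\end{enumerate}
\end{theorem}
\bprf
\ref{i1} is given by Lemmata \ref{lem:lower} and \ref{lem:upper}.

\ref{i2}. The proof of Lemma \ref{lem:lower} needs (\ref{eq:ind}) only for the two formulae $u$ and
$u_{\Pi^1_k}$. So it is carried out in $T^{\rm ext}_{k,N}$ by one $\in$-induction.
Conversely let $Q$ be a countable model of $\ZFC+(\calk\in\It_k)$. By Lemma \ref{lem:upper} a generic
extension $Q[G]$ contains a $(k,N)$-extension $\calx$ at $\calk$. Since $Q[G]$ satisfies $\ZFC$ in the
language with a predicate for $Q$, the structure $(Q,\calx)$ satisfies $\in$-induction for all
formulae. Thus $Q$ expands to a model of $T^{\rm ext}_{k,N}$, and the completeness theorem applies.

\ref{i3}. In $T$ the family $\calP(V_\calk)$ is itself a $(k,N)$-extension, so $\calk\in\It_k$ by Lemma
\ref{lem:lower}. This $\Pi^1_{k+1}$-sentence reflects to some $\rho<\calk$. Then $V_\calk$, with the
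constant interpreted by $\rho$, is a model of $S+(\calk\in\It_k)$. The consistency statement is
arithmetical, so $T_{\Pi^1_0}$ proves it by Theorem \ref{th:main}.\ref{t2}. The last assertion follows
from the second incompleteness theorem.
\eprf

\begin{thebibliography}{99}
\bibitem{A1} T.~Arai, Proof theory of weak compactness, J.\ Math.\ Log.\ 13 (2013).
arXiv:1111.0462.
\bibitem{A2} T.~Arai, Lifting proof theory to the countable ordinals II: second-order
indescribable cardinals. arXiv:1409.1336.
\bibitem{A3} T.~Arai, Conservations of first-order reflections, J.\ Symb.\ Log.\ 79 (2014).
arXiv:1204.0205.
\bibitem{A4} T.~Arai, Mahlo classes for first-order reflections. arXiv:1910.06520.
\bibitem{Ba} J.~Baumgartner, Ineffability properties of cardinals I, in: Infinite and Finite
Sets, North-Holland, 1975.
\bibitem{BTW} J.~Baumgartner, A.~Taylor and S.~Wagon, On splitting stationary subsets of large
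cardinals, J.\ Symb.\ Log.\ 42 (1977).
\bibitem{Co} B.~Cody, Large cardinal ideals. arXiv:2102.09591.
\bibitem{DL} H.-D.~Donder and J.-P.~Levinski, Some principles related to Chang's conjecture,
Ann.\ Pure Appl.\ Logic 45 (1989).
\bibitem{E1} A.~Enayat, Automorphisms, Mahlo cardinals, and NFU, Contemp.\ Math.\ 361 (2004).
\bibitem{E2} A.~Enayat, What David teaches Goliath: an inevitable extension of ZFC.
arXiv:2610.19283.
\bibitem{Ha} K.~Hauser, Indescribable cardinals and elementary embeddings,
J.\ Symb.\ Log.\ 56 (1991).
\bibitem{He} A.~Hellsten, Orders of indescribable sets, Arch.\ Math.\ Logic 45 (2006).
\bibitem{HLN} P.~Holy, P.~L\"ucke and A.~Njegomir, Small embedding characterizations for large
cardinals. arXiv:1708.06103.
\bibitem{Je} T.~Jech, Set Theory, third edition, Springer, 2003.
\bibitem{Ka} A.~Kanamori, The Higher Infinite, second edition, Springer, 2003.
\bibitem{KM} H.~J.~Keisler and M.~Morley, Elementary extensions of models of set theory,
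Israel J.\ Math.\ 6 (1968).
\bibitem{Le} A.~L\'evy, The sizes of the indescribable cardinals, in: Axiomatic Set Theory,
Proc.\ Sympos.\ Pure Math.\ 13, Part I, 1971.
\bibitem{Ra} M.~Rathjen, An ordinal analysis of parameter free $\Pi^1_2$-comprehension,
Arch.\ Math.\ Logic 44 (2005).
\end{thebibliography}

\end{document}
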